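\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[body={17cm,23cm}]{geometry}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Log}{Log}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\can}{\omega_{\rm can}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tS}{\widetilde S}
\newcommand{\B}{\mathbb B}
\newcommand{\gr}[1]{\sqrt{-1}\,\partial #1\wedge\bar\partial #1}

\begin{document}
\title{Collapsing of the continuity equation with cusp singularities}
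\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a projective manifold $X$, with $K_X+D$ semi-ample of any Kodaira dimension. We prove that the cusp continuity equation converges in the pointed measured Gromov--Hausdorff topology, and we identify the limit. Up to a finite monodromy group it is a metric product. One factor is the log canonical model without its non-klt locus, with its twisted K\"ahler--Einstein metric. The other is homeomorphic to the cone over the dual complex of a general fibre.
\end{abstract}
\maketitle

\section{Introduction}
The continuity method of La Nave and Tian \cite{LT} deforms a K\"ahler metric towards a canonical one while keeping the Ricci curvature bounded below. On a minimal model of general type its limit is homeomorphic to the canonical model \cite{LTZ,So}. Yan Li \cite{Li} introduced a version for complete metrics. Let $(X,\omega_0)$ be a projective $n$-manifold with a K\"ahler form, let $D=\sum D_i$ be a reduced simple normal crossing divisor, and put $M=X\setminus D$. Choose defining sections $s_i$ and hermitian metrics such that $\rho_i=-\log|s_i|^2>0$ and $\omega_P=\omega_0-\sqrt{-1}\partial\bar\partial\sum\log\rho_i^2$ is a cusp metric. The \emph{cusp continuity equation} is
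\begin{equation}\label{CE}
(1+t)\,\omega(t)=\omega_P-t\Ric(\omega(t))\quad\text{on }M.
\end{equation}
We always assume that $K_X+D$ is semi-ample. It defines a morphism $\Phi:X\to Y$ with connected fibres onto a normal projective variety, whose dimension we call $m$.

Li treats the case where $D$ is smooth and $K_X+D$ is big. He shows that $\omega(t)$ converges to the completion of the K\"ahler--Einstein metric of \cite{BG}, and identifies this space with a subset of $Y$ (see Remark \ref{rem}). Fu and Song \cite{FS}, building on \cite{GSS}, have now identified that completion with the klt locus for every log canonical pair with ample log canonical class. These limits are noncollapsed. For $D=0$ the collapsed limit is homeomorphic to $Y$, by work of Song--Tian \cite{ST}, Fu--Guo--Song \cite{FGS}, Song--Tian--Zhang \cite{STZ} and Sz\'ekelyhidi \cite{Sz}; see \cite{LeTZ} for the K\"ahler--Ricci flow.

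Here we remove both the bigness of $K_X+D$ and the smoothness of $D$, so that cusps and collapsing occur together. The answer then changes: if $D$ dominates $Y$, the fibres of $\Phi$ do not shrink to points.

The \emph{strata} of $(X,D)$ are $X$ and the components of the intersections of the $D_i$. A stratum is \emph{horizontal} if it dominates $Y$. Let $k$ be the largest codimension of a horizontal stratum. Let $\Sigma\subset Y$, the non-klt locus, be the union of the images of the other strata. Fix a section $\sigma$ of a multiple of the polarization of $Y$ such that $Y^\circ=\{\sigma\ne0\}$ is smooth, misses $\Sigma$, and all horizontal strata are smooth over $Y^\circ$.

Let $\cC$ be the cone over the dual complex of a fibre $(X_y,D\cap X_y)$, $y\in Y^\circ$. It has one orthant $\mathbb R^j_{\ge0}$ for each stratum of codimension $j$ of the fibre, and $dx$ denotes Lebesgue measure on its $k$-dimensional orthants. If $k=0$ it is a point of mass one. Monodromy acts on $\cC$ through a finite group $G$. Let $\tY\to Y$ be the corresponding normal Galois cover, let $\tY^\circ,\widetilde\Sigma$ be the preimages of $Y^\circ,\Sigma$, and put
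$$\tS=\tY^\circ\times\cC,\qquad S=\tS/G .$$
Our first statement is standard.

\begin{thm}\label{T1}
For every $t\ge0$, equation \eqref{CE} has a unique cusp solution.
\end{thm}

The functions $-\log|z_i|^2$, for local equations $z_i$ of the branches of $D$, define a map $\Log$ with values in $\cC$ (Section \ref{sLog}).

\begin{thm}\label{T2}
As $t\to\infty$, the images under $(\Phi,t^{-1}\Log)$ of the normalized volume forms of $\omega(t)$ converge to a probability measure $\nu=c\,\can^m\otimes e^{u_{\cC}}dx$ on $S$. Here $u_\cC$ is continuous, and $\can$ is a smooth K\"ahler metric on $Y^\circ$ with $\Ric(\can)=-\can+\omega_{WP}$, where $\omega_{WP}$ is the Weil--Petersson form of the minimal strata of the fibres.
\end{thm}

The main result is the following.

\begin{thm}\label{T3}
Suppose that $K_X+D$ is semi-ample.
\begin{enumerate}
\item The identity extends to a homeomorphism from the metric completion of $(\tY^\circ,\can)$ onto $\tY\setminus\widetilde\Sigma$. Likewise, the completion of $(Y^\circ,\can)$ is $Y\setminus\Sigma$.
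\item There is a complete $G$-invariant length metric $d_\cC$, inducing the usual topology of $\cC$, such that $(\cC,d_\cC)$ is the limit of the cusp continuity equation on almost every fibre.
\item Give $Z=\big((\tY\setminus\widetilde\Sigma)\times\cC\big)/G$ the quotient of the product metric $(d_{\rm can}^2+d_\cC^2)^{1/2}$. For each $z\in Z$ there are points $p_t\in M$ such that $(M,\omega(t),p_t)$, with total volume normalized to one, converges to $(Z,\nu,z)$ in the pointed measured Gromov--Hausdorff topology as $t\to\infty$. No subsequence is needed and no volume is lost.
\item If $k=0$, then $Z=Y\setminus\Phi(D)$, and $d_{\omega(t)}(p,q)\to d_{\rm can}(\Phi(p),\Phi(q))$ locally uniformly on $\Phi^{-1}(Z)$. Any fixed point of $\Phi^{-1}(Z)$ can then serve as base point.
\end{enumerate}
\end{thm}

The limit thus has topological dimension $2m+k$. For a smooth divisor, the setting of \cite{Li}, we obtain a complete list.

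\begin{cor}\label{C1}
Let $D$ be smooth. Then $D$ meets a general fibre of $\Phi$ in $0$, $1$ or $2$ components, and the limit is respectively isometric to
$$Y\setminus\Sigma,\qquad (Y\setminus\Sigma)\times[0,\infty),\qquad \big((\tY\setminus\widetilde\Sigma)\times\mathbb R\big)/G\quad\text{with }|G|\le2.$$
\end{cor}

\begin{rem}\label{rem}
In \cite{Li} the limit is written as $\Phi(X\setminus D)$. This should be read as $Y\setminus\Phi(D)$. If $X$ is the blow-up of $\mathbb P^2$ at a point of a smooth quartic and $D$ is the strict transform, then $\Phi(X\setminus D)$ is not even locally compact.
\end{rem}

Theorem \ref{T3} is analogous to the picture conjectured by Kontsevich and Soibelman \cite{KS} for Calabi--Yau degenerations. A collapse to an interval, for small cone angles along a smooth divisor, appears in \cite{BiG}. Our proof first shows that the potentials split in the limit into a function on $Y$ and a function on $\cC$. Differentiating this statement in the volume form identifies the limiting Laplacian, and hence the distance. Points are separated by plurisubharmonic functions instead of holomorphic sections.

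Several ideas are borrowed. The map $\Log$ and the limit of the volume forms follow \cite{BJ}. The treatment of geodesic rays follows \cite{RW,BBJ}. Bounding distances through $\gr{h}\le\omega$ is in the spirit of \cite{YLi}. The integration by parts in Corollary \ref{peak} is modelled on \cite{TW}, and the first two steps of Section \ref{sSurj} follow \cite{FGS,FS}.

\section{Preliminaries}
We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\Delta=\tr_\omega dd^c$, and omit factors $2\pi$ in Chern classes. Lengths are measured with $2\omega(\cdot,J\cdot)$. Then $\Delta$ is the Riemannian Laplacian, and $h$ is $1$-Lipschitz if and only if $\gr h\le\omega$.

Call $(M,\omega)$ \emph{admissible} if it is a complete K\"ahler manifold of finite volume with bounded geometry in quasi-coordinates. Let $C_b^\infty$ be the space of functions that are bounded together with all their covariant derivatives.

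\begin{thm}[\cite{CY,Kob,TY}]\label{CY}
Let $(M,\omega)$ be admissible, $g\in C_b^\infty$ and $p>0$. There is a unique $U\in C_b^\infty$ such that $\omega+dd^cU$ is an admissible metric equivalent to $\omega$ and $(\omega+dd^cU)^n=e^{p(U-g)}\omega^n$. It depends smoothly on parameters. The operator $p-\Delta$ is invertible on $C^\infty_b$ and satisfies the maximum principle.
\end{thm}

For a locally bounded $\omega$-psh function $U$ and a locally bounded function $H$, the mixed Monge--Amp\`ere inequality \cite{Di} gives
\begin{equation}\label{AG}
(\omega+dd^cU)^n\ge e^H\omega^n\quad\Longrightarrow\quad\Delta U\ge H .
\end{equation}

Let $\theta$ be a closed semipositive big form on a projective manifold; on a normal variety we pass to a resolution. Let $\MA(\psi)$ be the Monge--Amp\`ere measure divided by the volume of $\theta$, and let $E$ be its primitive with $E(0)=0$. We use the following facts \cite{GZ,BBGZ}.
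\begin{enumerate}
\item[(P1)] $E$ is increasing, concave, upper semicontinuous in $L^1$, and $E(\psi)-E(\psi')\le\int(\psi-\psi')\MA(\psi')$. For $\psi\le0$ of finite energy, $|E(\psi)|\le\int|\psi|\MA(\psi)\le(n+1)|E(\psi)|$.
\item[(P2)] If $\psi,u_1,\dots,u_n\le0$ are $\theta$-psh, then $\int|\psi|\MA(u_1,\dots,u_n)\le\int|\psi|\MA(0)+\sum\|u_i\|_\infty$.
\item[(P3)] A path $\phi_s$ is a \emph{subgeodesic} if $\phi_{{\rm Re}\,\zeta}(p)$ is $\theta$-psh in $(p,\zeta)$. The energy is convex along bounded subgeodesics. Two bounded potentials are joined by a largest subgeodesic, the \emph{geodesic}. It is $\|\phi_1-\phi_0\|_\infty$-Lipschitz in $s\in[0,1]$, and $E$ is affine along it.
\item[(P4)] If $\theta$ is K\"ahler and $\phi_s$ is a subgeodesic, Lipschitz in $s$, with $\phi_0=0$, then $\int\dot\phi_0\MA(0)\le E(\phi_1)$. Indeed, $\phi_s$ lies below the geodesics of \cite{Chen} that end at smooth approximations of $\phi_1$ from above, and for these equality holds.
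\end{enumerate}

Let $\tau$ be a measure with positive, locally bounded density on a Zariski open set, and suppose that $\int e^b\tau<\infty$ for some $b$ of finite energy. Put $\mathcal G(\psi)=E(\psi)-\log\int e^\psi\tau$. As in \cite{BG}, there is a unique finite energy solution of $\MA(\varphi)=e^\varphi\tau$, and it maximizes $\mathcal G$. It is the decreasing limit of the bounded solutions \cite{EGZ} for the measures $1_K\tau$, $K$ compact, whose energies are at least $\mathcal G(b)$. Replacing $\tau$ by $e^{-g}\tau$ changes $\varphi$ by at most $\|g\|_\infty$. Since $\mathcal G(\frac{\varphi+\psi}2)\le\mathcal G(\varphi)$ and $E$ is concave,
\begin{equation}\label{Hel}
\int(e^{\varphi/2}-e^{\psi/2})^2\tau\le E(\varphi)-E(\psi)\qquad\text{whenever }\int e^\psi\tau=1 .
\end{equation}

Under a lower Ricci bound we freely use volume comparison, the mean value and weak Harnack inequalities, and Gaussian bounds for the heat kernel and its gradient. A measured limit $Z$ of such manifolds is an RCD space, and we need two facts about it. We write $\Gamma(h,h')=\langle\nabla h,\nabla h'\rangle$ and $\Gamma(h)=\Gamma(h,h)$.
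\begin{enumerate}
\item[(R1)] A Sobolev function with $\Gamma(h)\le1$ is $1$-Lipschitz, so the Dirichlet form determines the distance. Products of RCD spaces are RCD, with the product Dirichlet form \cite{AGS}. For locally Lipschitz $h$, $\Gamma(h)^{1/2}$ is the pointwise Lipschitz constant almost everywhere \cite{Ch}. Functions with bounded Laplacian are locally Lipschitz \cite{Ji}.
\item[(R2)] Weak inequalities $\Delta h_i\ge g_i$ on balls pass to the limit if $h_i,g_i$ are uniformly bounded and converge in $L^2$. This follows from Caccioppoli's inequality and the strong $W^{1,2}$ approximation of compactly supported test functions \cite{AH}.
\end{enumerate}

Finally, Koll\'ar's theorem on $\mathbb P^1$-linking \cite[Theorem 10 and its proof, Proposition 14]{Kol} gives the following.

\begin{lem}\label{link}
For $y\in Y^\circ$, all minimal strata of $X_y$ have codimension $k$, and any two are related by a birational map preserving Poincar\'e residues. If $k=1$ there are at most two of them. If $W$ is a minimal horizontal stratum of $X$, and $D_W$ is the divisor cut out on $W$ by the components of $D$ not containing it, then $\Phi(D_W)=\Sigma$.
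\end{lem}

For the last assertion, note that for $y\in\Sigma$ the minimal strata whose image contains $y$ all have the same image, which is not $Y$, and that $W$ contains one of them.

\section{Existence and uniqueness}
Let $\omega_Y$ be a multiple of a Fubini--Study form with $\chi=\Phi^*\omega_Y\in c_1(K_X+D)$. Choose a volume form $\mu$ on $M$ with $dd^c\log\mu=\chi$ such that $\prod|s_i|^2\mu$ is smooth and positive on $X$. For $\e=1/t$ put
$$\omega_\e=(1+\e)\omega(t),\qquad\theta_\e=\chi+\e\omega_0,\qquad\mu_\e=\e^k\prod\rho_i^{2\e}\,\mu .$$
Then \eqref{CE} reads $\Ric(\omega_\e)=-\omega_\e+\e\omega_P$, which is equivalent to
\begin{equation}\label{MA}
\omega_\e=\theta_\e+dd^c\varphi_\e,\qquad\nu_\e:=\MA(\varphi_\e)=e^{\varphi_\e}\mu_\e .
\end{equation}
Let $\hat\varphi=-(1+\e)\sum\log(A+\rho_i)^2$. For large $A=A(\e)$, the form $\theta_\e+dd^c\hat\varphi$ is an admissible cusp metric, and $\log(\MA(\hat\varphi)/e^{\hat\varphi}\mu_\e)\in C_b^\infty$ \cite{Kob}. Theorem \ref{CY} gives a solution. Any cusp solution has $\varphi_\e=\hat\varphi+O(1)$ by \eqref{MA}, so it is unique by the maximum principle. This proves Theorem \ref{T1}.

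From now on we study $\omega_\e$ as $\e\to0$. Note that $\Ric(\omega_\e)\ge-\omega_\e$. We allow the smooth divisors $D_i$ to be disconnected, so that each fibre over $Y^\circ$ is itself an instance of our setting, with $m=0$.

\section{Convergence of the potentials}
\subsection{The logarithm map}\label{sLog}
Let $\tX$ be a smooth projective compactification of $\tX^\circ=X\times_Y\tY^\circ$ that maps to $X$ and $\tY$. We keep the same notation for objects lifted to these covers, and divide lifted measures by $|G|$. Put $l=n-m$.

Fix a locally finite family of relatively compact charts $\B\times\{|z_i|<8,\ i\le l\}$ of $\tX^\circ$, lifted from $X$, in which $\Phi$ is the projection to a ball $\B$ and $D=\{z_1\cdots z_j=0\}$. Each chart determines an orthant $\mathbb R_{\ge0}^j\subset\cC$. For $a$ in this orthant, with $a_i=0$ for $i>j$, define the \emph{box}
$$P_a=\{|z_i|^2<e^{-a_i},\ i\le l\}.$$
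We assume that the sets $\B\times\frac12P_0$ cover $\tX^\circ$. For each point off $D$ choose such a set containing it, measurably and equivariantly, and put $\Log=(-\log|z_i|^2)_{i\le j}\in\cC$. Other choices change $\Log$ by a bounded amount over compact subsets of $\tY^\circ$. Put $\pi_\e=(\Phi,\e\Log)$. We write $|a|=\sum a_i$, and $|a-a'|$ for the associated path metric on $\cC$. Estimates on fibres will be uniform over compact subsets of $\tY^\circ$.

Let $\mu_Y$ be the direct image of the residue of $\mu$ along a minimal stratum of $\tX^\circ$. By Lemma \ref{link} it does not depend on the stratum, so it descends to a smooth volume form on $Y^\circ$. Disintegrate $\mu_\e=\mu_{\e,y}\otimes\mu_Y$. Polar coordinates show that, with the right constant factor in $\mu_Y$,
$$(\e\Log)_*\mu_{\e,y}\to dx\quad\text{against }C_c(\cC).$$
They also show that on $\{\e|\Log|\le R\}$ the measure $\mu_{\e,y}$ is at most $C\e^k$ times the sum of the normalized Lebesgue measures of $O(\e^{-k})$ boxes. Hence convergence in measure that is uniform over these boxes implies convergence in $\mu_{\e,y}$-measure.

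For $H\in L^1(\tS,\mu_Y\otimes dx)$ we say that $H_\e\to H$ \emph{strongly} if
$$\limsup_{\e\to0}\|H_\e-H'\circ\pi_\e\|_{L^1(\mu_\e)}\le\|H-H'\|_{L^1}\quad\text{for all }H'\in C_c(\tS).$$

\begin{lem}\label{box}
Let $h\in W^{1,2}(X_y)$ satisfy $\gr h\le\Theta$, where $\Theta$ is a closed positive current of mass $\kappa$. There is a function $\bar h$ on $\cC$ such that, for all boxes,
$$\fint_{4P_a}|h-\bar h(a)|^2\le C\kappa,\qquad|\bar h(a)-\bar h(a')|^2\le C\kappa(1+|a-a'|).$$
\end{lem}
\begin{proof}
In this proof $i$ indexes the irreducible components of $D\cap X_y$, and $a_i=0$ for those not occurring in $a$. For a large fixed $A$, the form
$$\eta_a=A\omega_0+\sum dd^c\log(|s_i|^2+e^{-a_i})$$
is K\"ahler, lies in a fixed class, and dominates $c\sum e^{a_i}\sqrt{-1}dz_i\wedge d\bar z_i$ on $4P_a$. Since $\int\Theta\wedge\eta_a^{l-1}\le C\kappa$, the Dirichlet integral of $h$ on $4P_a$, rescaled to $4P_0$, is at most $C\kappa$. By Poincar\'e's inequality so is its variance.

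Let $W$ be the stratum of the smallest orthant containing $a$. The boxes $P_a$ of the various charts cover $W$, which is connected. So any two of them are joined by a chain of boxes, consecutive ones overlapping in a definite fraction of their volume. Their means therefore differ by $O(\sqrt\kappa)$. Let $\bar h(a)$ be one of these means.

Now rescale $P_a$ to $P_0$ and average $h$ over all variables except $z_i$. We get a function on the unit disc with Dirichlet integral at most $C\kappa$. Its means over the discs of radii $1$ and $e^{-r/2}$ differ by at most $C\sqrt{\kappa(1+r)}$. This is the second estimate when only $a_i$ changes. The general case follows by changing one coordinate at a time, in a bounded number of orthants.
\end{proof}

\begin{lem}\label{psh}
Let $\psi_\e$ be $\e\omega_0$-psh on $X_y$ with $\sup\psi_\e=0$. Then $\int e^{\psi_\e}\mu_{\e,y}\ge c>0$. Along a subsequence there is a continuous $u:\cC\to(-\infty,0]$ such that, whenever $x_\e\to x$, we have $\psi_\e\to u(x)$ in mean on $P_{x_\e/\e}$ and $\sup_{P_{x_\e/\e}}\psi_\e\to u(x)$. Each $u_L=\max(u,-L)$ is uniformly continuous.
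\end{lem}
\begin{proof}
Apply Lemma \ref{box} to $h=\max(\psi_\e,-L)$ and $\Theta=\frac12dd^c(h+L)^2+L\e\omega_0$. We have $\bar h(0)\to0$, because $\int|\psi_\e|\omega_0^l\le C\e$. The case $L=1$ gives the first assertion. Along a subsequence, $\bar h(x/\e)$ converges locally uniformly to a function $u_L$ with $\frac12$-H\"older constant $C\sqrt L$. In particular $u_L(x)\ge-C\sqrt{L|x|}>-L$ for large $L$, so the $u_L$ are the truncations of a finite continuous function $u$. On the rescaled boxes $4P_{x_\e/\e}$ we have $\psi_\e\to u(x)$ in measure. Compactness of psh functions and Hartogs' lemma give the rest.
\end{proof}

We need a barrier at infinity. Assume $|\sigma|\le1$. For small $c>0$ the function $\beta_\e=c\log|\sigma|^2-c\e\sum\rho_i-1$ is $\theta_\e$-psh. Put
$$\vartheta(r)=c'\sum_{j\ge0}2^{-2j/3}\max(r,-2^j),\qquad b_\e=\vartheta(\beta_\e),$$
where $c'$ makes the coefficients sum to one. For $r\le-1$, $\vartheta(r)$ is comparable to $-|r|^{1/3}$. Over compact subsets of $\tS$ we have $b_\e-b\circ\pi_\e\to0$ uniformly, where $b=\vartheta(\beta_0-c|x|)$.

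\begin{lem}\label{bar}
We have $E(b_\e)\ge-C$, and $\mu_\e\{\beta_\e\ge-T\}\le CT^C$ for $T\ge1$. Consequently $e^{\gamma b_\e}\to e^{\gamma b}$ strongly for every $\gamma>0$. The same holds on the fibres.
\end{lem}
\begin{proof}
Since $\theta_\e^n\le C\e^l\omega_0^n$, we have $\int|\beta_\e|\MA(0)\le C$. Expand $\int|b_\e|\MA(b_\e)$ multilinearly, first for finite sums. By (P2), the term with indices $i,j_1,\dots,j_n$ is at most $\min(2^i,C+\sum2^{j_r})\le C\sum2^{(i+j_r)/2}$. This is summable against the coefficients.

In a polydisc of $X$ with $D=\{z_1\cdots z_j=0\}$, any $k+1$ of $z_1,\dots,z_j$ vanish together only over $\Sigma$. So $|\sigma|$ is at most $C$ times the largest of their moduli. On $\{\beta_\e\ge-T\}$, therefore, all but $k$ of the numbers $-\log|z_i|^2$, $i\le j$, are at most $CT$, and the others are at most $CT/\e$. Integration gives the second bound.
\end{proof}

The same argument shows that $\vartheta(w)$ has finite energy for every $\omega_Y$-psh $w\le-1$. Letting $\e\to0$ in the lemma gives $\int e^{\vartheta(\beta_0)}\mu_Y<\infty$.

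\subsection{Splitting of the limit}
Let $g=g_1(y)+g_2(x)$, with $g_1,g_2$ bounded and continuous on $\tY^\circ$ and $\cC$. Using the barriers, we solve
$$\MA(\varphi^g_\e)=e^{\varphi^g_\e-g\circ\pi_\e}\mu_\e,\qquad\MA(u_1)=e^{u_1-g_1}\mu_Y,\qquad\MA_y(\varphi_{\e,y})=e^{\varphi_{\e,y}-g_2\circ\pi_\e}\mu_{\e,y}$$
on $(\tX,\theta_\e)$, $(\tY,\omega_Y)$ and $(X_y,\e\omega_0)$. A subscript $y$ refers to the fibre. Denote the energies of these solutions by $\cF_\e,\cF_Y,\cF_{\e,y}$. Since $\hat\varphi\ge b_\e-C(\e)$, the function $\varphi_\e$ has finite energy, so $\varphi_\e^0=\varphi_\e$.

Lemmas \ref{psh} and \ref{bar} give
\begin{equation}\label{bds}
-C\le\cF_{\e,y}\le\sup\varphi_{\e,y}\le C,\qquad-C\le\cF_\e\le\sup\varphi^g_\e\le C .
\end{equation}
For the last inequality, $\varphi_\e^g-\sup\varphi_\e^g$ is bounded in $L^1(\tX)$. So $\sup_{X_y}\varphi^g_\e\ge\sup\varphi_\e^g-C$ for $y$ in half of a fixed ball, and Lemma \ref{psh} applies on these fibres.

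\begin{prop}\label{split}
There is a continuous function $u_2$ on $\cC$, depending only on $g_2$ and tending to $-\infty$ at infinity, such that $e^{\varphi^g_\e}\to e^{u_1+u_2}$ strongly. For almost every $y$, also $e^{\varphi_{\e,y}}\to e^{u_2}$ strongly on $X_y$.
\end{prop}

The next two lemmas turn a subsequential limit on one fibre into competitors on $\tX$ for all small $\e$.

\begin{lem}\label{ray}
Suppose that $\psi_{\e_j}\to u$ as in Lemma \ref{psh} and $E_y(\psi_{\e_j})\to e$. For each $L>0$ there is a subgeodesic $(\phi_t)_{t\ge0}$ on $(X_y,\omega_0)$ such that, for all boxes,
$$-Lt\le\phi_t\le0,\qquad E_y(\phi_t)\ge te,\qquad\sup_{P_{tx}}\phi_t\le tu_L(x)+C.$$
\end{lem}
\begin{proof}
Let $\phi^j_t$, $0\le t\le1/\e_j$, be the geodesic from $0$ to $\e_j^{-1}\max(\psi_{\e_j},-L)$. Then $-Lt\le\phi^j_t\le0$ and $E_y(\phi_t^j)\ge tE_y(\psi_{\e_j})$. Let $\rho$ be a potential of $\omega_0$ in a chart. The function $(\rho+\phi^j_{{\rm Re}\,\zeta})(e^{-x_i\zeta/2}z_i)$ is psh in $(z,\zeta)$, so $t\mapsto\sup_{P_{tx}}(\rho+\phi_t^j)$ is convex. Its endpoint values give $\sup_{P_{tx}}\phi_t^j\le t(u_L(x)+o(1))+C$. Take a subsequential $L^1$ limit and use the semicontinuity of $E$.
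\end{proof}

Fix a countable algebraically closed field $\Bbbk\subset\mathbb C$ over which $\tX\to\tY$, $\sigma$ and the strata are defined. Call $y$ \emph{generic} if it lies on no proper subvariety defined over $\Bbbk$. Almost every point is generic.

\begin{lem}\label{spread}
In Lemma \ref{ray} let $y$ be generic, and let $\delta>0$. There are an open set $\Omega\subset\tY^\circ$ with pluripolar complement and a smooth family $(\Psi_t)_{t\ge0}$ of functions on $\Phi^{-1}(\Omega)$ with the following properties. Over each compact subset of $\Omega$, $\Psi_t$ is a subgeodesic for some form $\omega_0+A\chi$, and
$$-Lt\le\Psi_t\le C,\qquad\sup_{P_{tx}}\Psi_t\le t\big(u_L(x)+\delta(1+|x|)\big)+C.$$
Moreover $\lim_{t\to\infty}E_{y'}(\Psi_t)/t\ge e-\delta$ for all $y'$ outside a pluripolar set.
\end{lem}
\begin{proof}
\emph{Step 1: algebraic data.} Fix a small $\eta>0$ and a partition $-L=\lambda_0<\dots<\lambda_J=0$ of mesh less than $\eta$. By Kiselman's principle, $\hat\phi_j=\inf_{t>0}(\phi_t-t\lambda_j)$ is $\omega_0$-psh or identically $-\infty$. We discard indices of the second kind. Legendre duality gives $\phi_t\le\max_{j<J}(\hat\phi_j+t\lambda_{j+1})$.

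For large $N$, let $\mathcal I_j$ be the ideal of germs $h$ with $|h|^2e^{-N\hat\phi_j}$ integrable. A section $h$ of $\mathcal I_j$ on a chart satisfies $\int_{P_{tx}}|h|^2\le Ce^{Nt(u_L(x)-\lambda_j)}$. Hence every monomial $z^\alpha$ occurring in $h$ satisfies
\begin{equation}\label{val}
\langle\alpha,x\rangle\ge N(\lambda_j-u_L(x))-|x|\quad\text{for all $x$ in the orthant of the chart.}
\end{equation}
By Demailly's regularization \cite{De}, $\hat\phi_j$ lies below a $(1+\eta)\omega_0$-psh function of the form $N^{-1}\log|\mathcal I_j|^2+O(1)$. Take a resolution $\varpi$ of $X_y$ on which $\mathcal I_j$ becomes $\mathcal O(-F_j)$ for all $j$. Take an effective divisor $F$, whose support is the exceptional set, with $-F$ relatively ample. The classes $(1+\eta)\varpi^*[\omega_0]-F_j/N$ are nef. So for all small $\eta'>0$ the classes
$$\alpha_j=(1+2\eta)\varpi^*[\omega_0]-F_j/N-\eta'F$$
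are K\"ahler.

\emph{Step 2: spreading out.} The data $(\varpi,\mathcal I_j,F_j,F)$ are defined over a finitely generated extension of $\Bbbk(y)$. So they form the fibre, at a $\Bbbk$-generic point $q$, of a smooth projective family of such data over a variety $Q$ smooth over $\tY^\circ$. For rational $x$, condition \eqref{val} is a lower bound for a divisorial valuation defined over $\Bbbk$. It therefore holds throughout the family, and by continuity for all $x$. Cutting $Q$ by hypersurfaces through $q$ and shrinking it, we may assume that $Q$ is connected and \'etale over $\tY^\circ$.

The $\alpha_j$ are restrictions of $(1,1)$-classes on the total space. The set $Q'\ni q$ where they are all K\"ahler is open. By \cite[Theorem 0.9]{DP}, K\"ahler cones are invariant under parallel transport outside a countable union of proper analytic subsets, so $Q\setminus Q'$ is pluripolar. A partition of unity on $Q'$ gives functions
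$$\psi_j=N^{-1}\log|s_{F_j}|^2+\eta'\log|s_F|^2+\text{smooth}$$
with $(1+2\eta)\omega_0+A\chi+dd^c\psi_j\ge0$ over each compact subset of $Q'$, for some $A$. They descend to $\tX\times_{\tY}Q'$ and are smooth where they are finite.

Let $\Omega$ be the set of points near which $Q\to\tY^\circ$ is a finite covering and whose preimages, of which there is at least one, all lie in $Q'$. Over $y'\in\Omega$ put
$$\Psi_t=(1+2\eta)^{-1}\,\widetilde\max\big\{-Lt,\ \psi_j(q',\cdot)+t\lambda_{j+1}\ :\ j<J,\ q'\mapsto y'\big\},$$
where $\widetilde\max$ is a symmetric regularized maximum. By \eqref{val}, the required bounds hold for $\eta$ small and $N$ large.

\emph{Step 3: the slope.} Put $\theta=\omega_0+A\chi$. The form $dd^cE_{y'}(\Psi_t)$ is a positive multiple of $\Phi_*\big((\theta+dd^c\Psi_t)^{l+1}-\theta^{l+1}\big)$, so it is locally bounded below independently of $t$. The quotients $(E_{y'}(\Psi_t)-E_{y'}(\Psi_0))/t$ increase to a slope $e(y')\in[-L,0]$. Its upper regularization is thus bounded and psh on $\Omega$. It extends to $\tY$, so it is a constant $e^*$, and $e(y')=e^*$ outside a pluripolar set.

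Near $y$, define $\Psi'_t$ in the same way using only the sheet through $q$. Its regularized slope is psh and at most $e^*$ almost everywhere. So its slope at $y$ is at most $e^*$. On $X_y$ we have $\Psi_t'\ge\phi_t+\eta'w-C$, where $w=\log|s_F|^2+O(1)\le0$ is a fixed quasi-psh function. By (P1) and (P2),
$$E_y(\phi_t)-E_y(\Psi'_t)\le\eta'\int|w|\MA_y(\Psi_t')+C\le C_1\eta'Lt+C,$$
with $C_1$ independent of $\eta'$. Hence $e^*\ge e-\delta$ for small $\eta'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Put $\cF^y=\limsup_{\e\to0}\cF_{\e,y}$. Fix a generic $y$ and a sequence realizing this upper limit. By \eqref{bds} and Lemma \ref{psh} we may assume that $\varphi_{\e,y}\to u$ along it. Fatou's lemma gives $\int e^{u-g_2}dx\le1$. As the truncations of $u$ are uniformly continuous, $u\to-\infty$ at infinity.

\emph{Step 1: competitors.} We construct $\theta_\e$-psh functions $\psi_\e$, for all small $\e$, such that
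\begin{equation}\label{comp}
\liminf E(\psi_\e)\ge\cF_Y+\cF^y,\qquad e^{\psi_\e}\le H_\e,\qquad H_\e\to e^{u_1+u}\text{ strongly}.
\end{equation}
In this step we subtract constants so that $u_1\le0$ and the fibre potentials have supremum $0$. Let $e\le0$ be the limit of their energies. Take $\Omega,\Psi$ from Lemma \ref{spread}. By Josefson's theorem \cite{GZ} and composition with $\vartheta$, there is an $\omega_Y$-psh function $w\le0$ of finite energy with $w=-\infty$ off $\Omega$. Put $v=(1-2\delta')u_1+\delta'w$ and
$$\psi_{\e,s}=\max(v+\e\Psi_{s/\e},-L'),\qquad0\le s\le1,$$
extended by $-L'$ outside the compact set $\{v\ge-L'-1\}\subset\Omega$. Since $v$ is $(1-\delta')\omega_Y$-psh, this is a bounded subgeodesic for $\theta_\e$ when $\e$ is small. Its $s$-derivative lies in $[-L,0]$.

Fix $t$ and consider $s=\e t$. The potentials $\psi_{\e,\e t}$ converge uniformly to $\max(v,-L')$, so their energies tend to $E(\max(v,-L'))\ge E(v)$. Over the plurifine open set $O=\{v>1-L'\}$ they equal $v+\e\Psi_t$. Expanding in $\e$, their Monge--Amp\`ere measures there converge in total variation to $\MA(v)\otimes\MA_{y'}(\Psi_t)$. By (P1), the left derivative of $E(\psi_{\e,s})$ at $s=\e t$ is thus at least
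$$\int_O\partial_tE_{y'}(\Psi_t)\,\MA(v)-L\,\MA(v)(\tY\setminus O)-o(1).$$
Use convexity in $s$, and let $\e\to0$ and then $t\to\infty$. Since $\MA(v)$ does not charge pluripolar sets,
$$\liminf E(\psi_{\e,1})\ge E(v)+e-\delta-L\,\MA(v)(\tY\setminus O).$$
Also $\psi_{\e,1}\le1$, and $\psi_{\e,1}\le U\circ\pi_\e+o(1)$ over compact subsets of $\tS$, where
$$U=\max\big(v+\min(0,u_L+\delta(1+|x|)),-L'\big).$$
By Lemma \ref{bar}, the exponential of $(1-\gamma)\psi_{\e,1}+\gamma b_\e$ is dominated by functions converging strongly to $e^{(1-\gamma)U+\gamma b}$. Its energy is at least $E(\psi_{\e,1})-C\gamma$. Let successively $L'\to\infty$, $\delta'\to0$, $\delta\to0$, $L\to\infty$ and $\gamma\to0$. Then $e^{(1-\gamma)U+\gamma b}\to e^{u_1+u}$ in $L^1$, with dominating function $e^{\gamma b}$ in the first four limits and $e^{u_1+u}+e^b$ in the last. A diagonal choice gives \eqref{comp}. In particular
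\begin{equation}\label{low}
\liminf\cF_\e\ge\cF_Y+\cF^y\quad\text{for every generic }y.
\end{equation}

\emph{Step 2: the opposite inequality.} For a large compact $K\subset\tY^\circ$, let $v$ be the bounded solution of $\MA(v)=1_Ke^{v-g_1}\mu_Y$. Write $\varphi=\varphi^g_\e$ and fix $C_0$ with $\varphi-C_0\le v$. Let $\phi_s$ be the geodesic on $(\tX,\theta_\e)$ from $v$ to $\max(\varphi-C_0,v-L)$. Then $\dot\phi_0\le0$. The Monge--Amp\`ere measure of $\phi_0$ on $\tX$ is at least $(1-C\e)\MA(v)\otimes\MA_y(0)$. So (P1), (P3), and (P4) on each fibre give
$$E(\phi_1)-E(\phi_0)\le\int\dot\phi_0\MA(\phi_0)\le(1-C\e)\int\big(E_y(\phi_1)-v\big)\MA(v).$$
Let $L\to\infty$. By \eqref{bds} we get
$$\cF_\e\le E(v)+\int\big(E_y(\varphi)-v\big)\MA(v)+o(1).$$
Put $I(y)=\int e^{\varphi-g_2\circ\pi_\e}\mu_{\e,y}$. Then $E_y(\varphi)\le\cF_{\e,y}+\log I(y)$, and $\int\log(Ie^{-v})\MA(v)\le0$ by Jensen's inequality. Fatou's lemma now gives
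\begin{equation}\label{up}
\limsup\cF_\e\le E(v)+\int\cF^y\MA(v).
\end{equation}

\emph{Step 3: conclusion.} As $K$ exhausts $\tY^\circ$, we have $E(v)\to\cF_Y$ and $\MA(v)\ge1_K\MA(u_1)$. By \eqref{low} and \eqref{up}, $\cF^y$ equals its supremum over generic points for almost every $y$, and for these $y$ we have $\cF_\e\to\cF_Y+\cF^y$.

Apply Step 1 to such a $y$. Maximality of $\varphi_\e^g$ gives $\liminf\int e^{\psi_\e-g\circ\pi_\e}\mu_\e\ge1$. Since $\int e^{u_1+u-g}\le1$, \eqref{comp} forces $e^{\psi_\e}\to e^{u_1+u}$ strongly. By \eqref{Hel}, also $e^{\varphi_\e^g}\to e^{u_1+u}$ strongly. Thus $u_2:=u$ is independent of $y$ and of the subsequence, and it was constructed without $g_1$. The same result applied to $X_y$ gives convergence of the whole family on this fibre.
\end{proof}

\subsection{The canonical metric}
For $g=0$ write $u_1=u_Y$, $u_2=u_\cC$ and $\can=\omega_Y+dd^cu_Y$. These are $G$-invariant. Let $\ell\le0$ be an $\omega_Y$-psh function of the form $c\log\sum|\sigma_a|^2$, with sections $\sigma_a$ whose common zero set is $\Sigma$.

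Suppose that $k=0$, so that $\Sigma=\Phi(D)$. The densities of $e^{\ell/2}\mu_\e$ are then bounded in $L^p(X)$ for some $p>1$. If $h\ge1$ and $\int h^2e^{\ell/2}\mu_\e\le C$, H\"older's inequality gives the same for $he^{\ell/2}\mu_\e$. The uniform $L^\infty$ estimate for collapsing classes \cite{DPa,EGZ2} gives $\theta_\e$-psh functions $\psi$ with
\begin{equation}\label{aux}
\MA(\psi)=c_hhe^{\ell/2}\mu_\e,\qquad-C\le\psi\le0,\qquad C^{-1}\le c_h\le C .
\end{equation}

\begin{lem}\label{vert}
If $k=0$, then $\ell/2-C\le\varphi_\e\le C$ and $\tr_{\omega_\e}\chi\le Ce^{-C\ell}$.
\end{lem}
\begin{proof}
Take $h=1$ in \eqref{aux}. For large $C$, the function $U=\frac12(\psi+\ell)-C-\varphi_\e$ satisfies $\Delta U\ge U$ by \eqref{AG}. It tends to $-\infty$ along $\Phi^{-1}(\Sigma)$, so $U\le0$. The Chern--Lu inequality, valid for all $k$, is
\begin{equation}\label{CL}
\Delta\log\tr_{\omega_\e}\chi\ge-1-C\tr_{\omega_\e}\chi .
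\end{equation}
Also $\Delta(\frac34\ell-\varphi_\e)\ge\frac14\tr_{\omega_\e}\chi-n$. Apply the maximum principle to $\log\tr_{\omega_\e}\chi+A(\frac34\ell-\varphi_\e)$, which tends to $-\infty$ along $\Phi^{-1}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Convergence follows from Proposition \ref{split}. If $k=0$, Lemma \ref{vert} shows that locally on $Y^\circ$ the function $u_Y$ is bounded and $\can\ge c\,\omega_Y$. The equation $\MA(u_Y)=e^{u_Y}\mu_Y$ then bounds $\can$ from above. So $u_Y$ is smooth there, by the Evans--Krylov theorem in the form \cite{Wa} and Schauder theory.

In general, take $(W,D_W)$ as in Lemma \ref{link}. This pair has $k=0$. Its log canonical model is the Stein factorization $Y_W$ of $W\to Y$, and $\tY\to Y$ factors through $Y_W$. The measure $\mu_{Y_W}$ is a constant multiple of the lift of $\mu_Y$. By uniqueness, the canonical metric of $(W,D_W)$ is the lift of $\can$, which is therefore smooth. The Ricci equation holds with $\omega_{WP}=\omega_Y-dd^c\log\mu_Y$, the Weil--Petersson form of $W\to Y_W$ \cite{ST}.
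\end{proof}

\section{Structure of the limit space}
\subsection{Gromov--Hausdorff convergence along subsequences}

\begin{lem}\label{lip}
Let $h_\e$ be $1$-Lipschitz on $(M,\omega_\e)$. Along a subsequence there are constants $c_\e$ and a function $h$ on $S$ with $h_\e-c_\e-h\circ\pi_\e\to0$ in $\nu_\e$-measure. Over compact subsets of $\tY^\circ$,
$$|h(y,x)-h(y',x')|\le d_{\rm can}(y,y')+C|x-x'|^{1/2},$$
where $C$ does not depend on the $h_\e$.
\end{lem}
\begin{proof}
On each fibre Lemma \ref{box} applies to $h_\e$ with $\Theta=\omega_\e|_{X_y}$ and $\kappa=C\e$, since a divisor is removable for $W^{1,2}$. In a chart, let $\bar h_\e(y,x)$ and $\bar\varphi_\e(y,x)$ be the means over $\{y\}\times P_{x/\e}$. Averaging $\gr{h_\e}\le\omega_\e$ over the slices $z={\rm const}$ gives, on $\B$,
$$\gr{\bar h_\e}\le(1+C\e)\omega_Y+dd^c\bar\varphi_\e .$$
By Proposition \ref{split} and Lemma \ref{psh}, along a subsequence $\bar\varphi_\e(y,x)\to u_Y(y)+u_\cC(x)$ for almost every $y$. These functions are quasi-psh in $y$, so they converge in $L^1_{loc}$, and the right side tends to $\can$. Thus $\bar h_\e(\cdot,x)$ is bounded in $W^{1,2}_{loc}$ modulo constants, and its limits are $1$-Lipschitz for $\can$. Lemma \ref{box} controls the dependence on $x$ and on the chart, as well as the difference $h_\e-\bar h_\e$. Rellich's theorem for a countable dense set of $x$, and the connectedness of $\tY^\circ$, finish the proof.
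\end{proof}

\begin{prop}\label{sub}
Every sequence $\e\to0$ has a subsequence and base points $p_\e$ such that $(M,\omega_\e,\nu_\e,p_\e)$ converges to a space $(Z,d,\iota_*\nu)$. Here $\iota:S\to Z$ satisfies $d(\cdot,\iota\circ\pi_\e)\to0$ in $\nu_\e$-measure, in a common ambient space, and locally
\begin{equation}\label{mod}
d(\iota(y,x),\iota(y',x'))\le d_{\rm can}(y,y')+C|x-x'|^{1/2}.
\end{equation}
Moreover $|\varphi_\e|+\tr_{\omega_\e}\chi\le C_R$ on $B(p_\e,R)$. The maps $\Phi$ converge to a locally Lipschitz map $\Phi_\infty:Z\to Y$, and $\Phi_\infty\circ\iota$ is the projection.
\end{prop}
\begin{proof}
We first show that $\sup_p\nu_\e(B(p,2))$ is bounded below. Take a maximal $1$-separated set $\{p_j\}$ and put $h=\sum\pm(2-d(p_j,\cdot))_+$ with independent random signs. By volume comparison these functions are uniformly bounded and uniformly Lipschitz. We have
$$\mathbb E\int h^2\nu_\e\ge1,\qquad\mathbb E\Big(\int h\,(g\circ\pi_\e)\,\nu_\e\Big)^2\le C\|g\|^2_\infty\sup_p\nu_\e(B(p,2)).$$
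If the supremum tended to zero, suitable signs would give functions that tend weakly to zero but have $\int h^2\nu_\e\ge\frac12$. This contradicts Lemma \ref{lip}.

Choose $p_\e$ with $\nu_\e(B(p_\e,2))\ge c$, a subsequential limit $Z$, and a dense sequence $z_i\in Z$. Apply Lemma \ref{lip} to the functions $d(z_i,\cdot)$. The constants $c_\e$ are bounded by the choice of $p_\e$, so these functions converge in measure to functions $h_i$ on $S$. Given $s\in S$, choose $q_\e$ with $\pi_\e(q_\e)\to s$ and $d(z_i,q_\e)\to h_i(s)$ for all $i$. Then $q_\e$ converges to the unique point $\iota(s)$ with $d(z_i,\iota(s))=h_i(s)$. This map has the stated properties, and $\nu_\e\to\iota_*\nu$ by Theorem \ref{T2}.

By \eqref{bds} and (P1), $\varphi_\e\le C$ and $\int|\varphi_\e|\nu_\e\le C$. Since $\Delta\varphi_\e\le n-\tr_{\omega_\e}\chi$, the mean value inequality bounds $-\varphi_\e$ on $B(p_\e,R)$. By \eqref{CL}, $f=e^{-A\varphi_\e}\tr_{\omega_\e}\chi$ satisfies $\Delta f\ge-Cf$ for large $A$. As $\int\tr_{\omega_\e}\chi\,\nu_\e\le n$, the mean value inequality also bounds $f$.
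\end{proof}

Until the end of the proof, $Z$ denotes such a subsequential limit.

\subsection{Estimates for plurisubharmonic functions}
In this subsection $(M,\omega)$ is any admissible manifold, and constants depend only on $n$. If $\Ric\ge-2\omega$, $w\ge0$ and $\Delta w\le n$, the weak Harnack inequality gives a constant $\kappa=\kappa(n)$ with
\begin{equation}\label{WH}
\fint_{B(q,1)}w\le Ce^{\kappa d(p,q)}(1+w(p))\qquad\text{for all }p,q .
\end{equation}
Write $\|h\|_{s,q}=(\fint_{B(q,1)}|h|^s)^{1/s}$.

\begin{lem}\label{res}
There is $A=A(n)$ with the following property. Suppose that $\Ric\ge-2\omega$, $h\in C_b^\infty$, and $\|h\|_{4n,q}+\|\Delta h\|_{4n,q}\le\Lambda e^{\kappa d(p,q)}$ for all $q$. Then
$$|h(p)|^2+\big((A-\Delta)^{-1}|dd^ch|^2\big)(p)\le C\Lambda^2 .$$
\end{lem}
\begin{proof}
Let $H_t$ be the heat kernel at $p$. If $\|f\|_{s,q}\le e^{2\kappa d(p,q)}$ for all $q$, the Gaussian bounds and H\"older's inequality give
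$$\int(H_t+\sqrt t\,|\nabla H_t|)\,|f|\le Ct^{-n/s}e^{Ct}.$$
Fix $A>C$ and put $\mathsf G=\int_0^\infty e^{-At}H_t\,dt$. Then $\int\mathsf G|f|\le C$ if $s=2n$, and $\int|\nabla\mathsf G||f|\le C$ if $s=4n$. Applying this at every point to $f=Ah-\Delta h$ gives $|h|+|\nabla h|\le C\Lambda e^{\kappa d(p,\cdot)}$. Now integrate Bochner's formula against $\mathsf G$, and integrate the term $\langle\nabla h,\nabla\Delta h\rangle$ by parts:
$$\int\mathsf G|\nabla^2h|^2\le C\int\mathsf G\big(|\nabla h|^2+|\Delta h|^2\big)+\int|\nabla\mathsf G||\nabla h||\Delta h|\le C\Lambda^2.\qedhere$$
\end{proof}

\begin{prop}\label{sk}
There is $\alpha=\alpha(n)>0$ with the following property. Let $\Ric\ge-\omega$, and let $V\in C_b^\infty$ be $\omega$-psh with $V\le0$ and $\sup_{B(z,1)}V\ge-1$. Then $\fint_{B(z,1)}e^{-\alpha V}\le C$, and the solution of $(\omega+dd^cU)^n=e^{2U-\alpha V}\omega^n$ satisfies $U\ge-C$ on $B(z,2)$.
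\end{prop}
\begin{proof}
Fix $T\ge1$. Let $\Lambda\in[1,T]$ be the supremum of $\|V\|_{4n,z}$ over \emph{all} data $(M,\omega,V,z)$ as in the statement with $V\ge-T$. We prove the assertions for $\alpha\le c/\Lambda$, and then bound $\Lambda$ independently of $T$.

\emph{Step 1: a path of metrics.} For $0\le\lambda\le1$ solve $\omega_\lambda^n=e^{2U_\lambda-\lambda V}\omega^n$, where $\omega_\lambda=\omega+dd^cU_\lambda$. Then $\Ric(\omega_\lambda)\ge-2\omega_\lambda$, and the maximum principle gives $\lambda V/2-n\le U_\lambda\le0$. Put $w=U_\lambda-V+n$ and $a=-\partial_\lambda U_\lambda$. Then
$$dd^cw\le\omega_\lambda,\qquad\tfrac12|V|\le w\le|V|+n,\qquad(2-\Delta_\lambda)a=|V|,\qquad0\le a\le w+n,$$
the last by the maximum principle.

Fix $p\in B_\omega(z,2)$, and put $h_\lambda=A(A-\Delta_\lambda)^{-1}e^V\in(0,1]$. By \eqref{WH} and the lower heat kernel bound, $h_0(p)\ge2c_0>0$. Suppose that $h_\lambda(p)\ge c_0$. The kernel of $A(A-\Delta_\lambda)^{-1}$ is a probability measure with bounded first moment, so $V\ge-C$ at some point within bounded $\omega_\lambda$-distance of $p$. By \eqref{WH}, $\|w\|_{1,q}\le Ce^{\kappa d(p,q)}$, with balls and distances taken for $\omega_\lambda$. The definition of $\Lambda$ applies to the metric $2\omega_\lambda$, any of its unit balls $B$, and the function $-w/(n+1+\inf_Bw)\ge-T$. Hence
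$$\|a\|_{4n,q}+\|\Delta_\lambda a\|_{4n,q}\le C(1+\|w\|_{4n,q})\le C\Lambda e^{\kappa d(p,q)}.$$
Differentiating the equation for $h_\lambda$ gives
$$\partial_\lambda h_\lambda=(A-\Delta_\lambda)^{-1}\langle dd^ca,dd^ch_\lambda\rangle .$$
Apply Lemma \ref{res} to $a$, and to $h_\lambda$, which has $|\Delta_\lambda h_\lambda|\le A$. With the Cauchy--Schwarz inequality this gives $a(p)+|\partial_\lambda h_\lambda(p)|\le C\Lambda$. So the inequality $h_\lambda(p)\ge c_0$ persists for $\lambda\le c/\Lambda$, and in this range $U_\lambda(p)\ge-C$.

\emph{Step 2: integrability.} Let $\lambda=c/\Lambda$ and $U=U_\lambda$. Let $\zeta$ be a $1$-Lipschitz cutoff for $B_\omega(z,1)\subset B_\omega(z,2)$, and put $\Theta_j=\omega_\lambda^j\wedge\omega^{n-1-j}$. Integration by parts and the Cauchy--Schwarz inequality give
$$\int\zeta^{2j+2}e^Udd^cU\wedge\Theta_j\le(j+1)^2\int_{B(z,2)}\zeta^{2j}e^U\omega\wedge\Theta_j .$$
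By induction on $j$, $\int\zeta^{2n}e^U\omega_\lambda^n\le C\int_{B(z,2)}\omega^n$. With Step 1 this gives $\fint_{B(z,1)}e^{c|V|/\Lambda}\le C$.

\emph{Step 3: the bound for $\Lambda$.} By \eqref{WH} and Step 2, on $B(z,1)$,
$$\fint|V|^{4n}\le\Big(\fint|V|\Big)^{1/2}\Big(\fint|V|^{8n-1}\Big)^{1/2}\le C\Lambda^{4n-1/2}.$$
Taking the supremum gives $\Lambda^{4n}\le C\Lambda^{4n-1/2}$, so $\Lambda\le C$.
\end{proof}

\begin{cor}\label{peak}
Let $\Ric\ge-\omega$, $R\ge10$ and $r=d(z,\cdot)$.
\begin{enumerate}
\item There is an $\omega$-psh $U\in C_b^\infty$ with $U\ge-C$ on $B(z,1)$ and $U\le C-c\min(r,R)$ on $M$.
\item Let $V$ be smooth and $\omega$-psh on $B(z,R)$, with $V\le1+r$ and $\fint_{B(z,1)}|V|\le1$. Then
$$\Vol(B(z,1)\cap\{V<-T\})\le Ce^{-cT}\Vol B(z,1)\qquad\text{for }T\le R/2 .$$
\end{enumerate}
\end{cor}
\begin{proof}
Choose $K$ with $\int e^{-Kr}\omega^n\le C\Vol B(z,1)$, and put $p=2K^2$. Choose $g\in C_b^\infty$ with $|g+\min(r,R)/4K|\le1$ and $|\nabla g|\le1/2K$. Solve $\omega_W^n=e^{p(W-g)}\omega^n$, where $\omega_W=\omega+dd^cW$. By \eqref{AG}, $W\le p(p-\Delta)^{-1}g\le g+C$.

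Put $I_j=\int e^{p(g-W)-Kr}\omega_W^j\wedge\omega^{n-j}$. Since $pg-Kr$ is $2K$-Lipschitz, integration by parts gives $I_{j+1}-I_j\ge-\frac{(2K)^2}{4p}I_j=-\frac12I_j$. Thus $I_0\le2^nI_n\le C\Vol B(z,1)$, and so $\fint_{B(z,1)}|W|\le C$.

For (1), apply Proposition \ref{sk} to $V=(W-C)/C'$. The upper bound follows from $U\le\alpha(2-\Delta)^{-1}V$. For (2), we have $V'=V+8KW-C\le-r$ on $B(z,R)$. A regularized maximum of $V'$ and $2-R$ therefore extends by a constant to $M$. After subtracting and dividing by dimensional constants, Proposition \ref{sk} applies to it.
\end{proof}

\subsection{Local separation of points}

\begin{prop}\label{sep}
The map $\iota$ is a homeomorphism from $S$ onto $\Phi_\infty^{-1}(Y^\circ)$.
\end{prop}
\begin{proof}
Suppose that $\iota(s)=\iota(s')=z$ with $s\ne s'$. The two points lie over the same $y\in Y^\circ$. Trivialize the cover over a ball $\B\ni y$ and write $s=(y,x)$, $s'=(y,x')$.

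\emph{Step 1: a separating function.} Let $W$ be a proper stratum over $\B$, locally given by $z_i=0$, $i\in I$. Sections of an ample bundle generating its ideal give a function $\psi_W=\log{\rm dist}^2(\cdot,W)+O(1)$, smooth off $W$, with $c\,dd^c\psi_W\ge-\omega_0$. We have $\e\psi_W=-\kappa_W\circ\pi_\e+O(\e)$. Here $\kappa_W=\min_{i\in I}x_i$ on the orthants containing that of $W$, and $\kappa_W=0$ on the others. The functions $\kappa_W$ separate the points of $\cC$. Hence either $V_\e=-\varphi_\e$ or some $V_\e=c\e\psi_W-\varphi_\e$ converges in measure to a continuous function $V$ with $V(s)\ne V(s')$.

\emph{Step 2: good scales.} Let $z_\e\to z$. By Proposition \ref{sub}, $V_\e$ is $\omega_\e$-psh and uniformly bounded above on some ball $B(z_\e,r_0)$. Put $r_j=2^{-j}r_0$. Along a subsequence, let $N_j=\lim_\e\sup_{B(z_\e,r_j)}V_\e$. These numbers decrease to a limit $N\ge\max(V(s),V(s'))$. The sequence
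$$\eta_j=2^{-j/2}+\sum_{i=1}^j2^{i-j}(N_{i-1}-N_i)$$
is summable, so $\liminf j\eta_j=0$. For fixed $j\ge1$ and small $\e$,
$$V_\e-N_j\le C\eta_j\big(1+d(z_\e,\cdot)/r_j\big)\ \text{ on }B(z_\e,r_0),\qquad\fint_{B(z_\e,r_j)}|V_\e-N_j|\le C\eta_j .$$
The first bound follows from the definition of $\eta_j$. The second is the weak Harnack inequality for $\sup_{B(z_\e,2r_j)}V_\e-V_\e$.

\emph{Step 3: contradiction.} Fix $\delta>0$. Apply Corollary \ref{peak}(2) to the metric $r_j^{-2}\omega_\e$ and the function $(V_\e-N_j)/C\eta_j$, with $R=2^j$ and $T=\delta/C\eta_j$. For large $j$ we have $T\le R/2$. Letting $\e\to0$,
$$\nu\big(\iota^{-1}B(z,r_j)\cap\{V<N-\delta\}\big)\le Ce^{-c\delta/\eta_j}.$$
Along a subsequence of $j$, this is smaller than any power of $r_j$. If $V(s)<N-\delta$, then by \eqref{mod} the set on the left has measure at least $cr_j^{2m+2k}$. So $V(s)=N$. In the same way $V(s')=N$, a contradiction.

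Thus $\iota$ is injective. By Proposition \ref{sub}, $u_Y+u_\cC$ is bounded on the preimage of a bounded set. Since $u_\cC\to-\infty$ at infinity, $\iota:S\to\Phi_\infty^{-1}(Y^\circ)$ is proper. Its image is dense, because $\iota_*\nu$ has full support. So it is a homeomorphism.
\end{proof}

\subsection{Global convergence}
We identify $S$ with an open subset of full measure in $Z$. Write $u[g]=u_1+u_2$ for the limit in Proposition \ref{split}, and put $U^s=(u[sg]-u[0])/s$. Then $|U^s|\le\|g\|_\infty$.

\begin{lem}\label{lin}
On each sheet $\B\times\cC$ we have $\Delta_ZU^s\ge U^s-g$ weakly for $s>0$, and the reverse inequality for $s<0$. If $g$ is $G$-invariant, then $U^s\to(1-\Delta_Z)^{-1}g$ in $L^2(\nu)$ as $s\to0$.
\end{lem}
\begin{proof}
By \eqref{AG}, the inequalities hold for $(\varphi_\e^{sg}-\varphi_\e)/s$ and $g\circ\pi_\e$. They pass to the limit by Propositions \ref{split} and \ref{sep} and (R2). For invariant $g$ they hold on all of $M$, hence on all of $Z$. So $U^s\le(1-\Delta_Z)^{-1}g\le U^{-s}$ for $s>0$. Finally $\int e^{s(U^s-g)}\nu=1$ gives $\int U^{\pm s}\nu=\int g\,\nu+O(s)$.
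\end{proof}

If $m=0$, then $Z=\cC$ by Proposition \ref{sep}. The lemma shows that the resolvent of $Z$ does not depend on the subsequence. By (R1), neither does the distance.

In general, for almost every $y$ the fibre statement of Proposition \ref{split} holds for a countable dense set of $g_2\in C_0(\cC)$. It then holds for all $g_2\in C_0(\cC)$, since the solutions are $1$-Lipschitz in $g_2$. So these fibres all have the same limit $(\cC,d_\cC,e^{u_\cC}dx)$. We denote its Laplacian by $\Delta_\cC$.

\begin{prop}\label{prod}
The group $G$ acts by isometries on $(\cC,d_\cC)$, and $Z$ is the completion of $\big((\tY^\circ,\can)\times(\cC,d_\cC)\big)/G$.
\end{prop}
\begin{proof}
We may assume $m>0$. Work on a sheet $\B\times\cC$ over a small ball $\B\Subset Y^\circ$.

\emph{Step 1: functions of one variable.} Let $h_1\in C_c^\infty(Y^\circ)$ and $g_1=h_1-\Delta_{\rm can}h_1$. Then $u_Y+sh_1$ solves the base equation with datum $sg_1+O(s^2)$, so $U^s=h_1+O(s)$. By Lemma \ref{lin}, $\Delta_Zh_1=\Delta_{\rm can}h_1$. Applying this also to $h_1^2$ gives $\Gamma(h_1)=|\nabla h_1|^2_{\rm can}$.

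Let $g_2\in C_0(\cC)$ and $h_2=(1-\Delta_\cC)^{-1}g_2$. By Lemma \ref{lin} on a fibre, $U^s\to h_2$ as $s\to0$ from either side. By the same lemma on $Z$, we get $\Delta_Zh_2=h_2-g_2=\Delta_\cC h_2$ on $\B\times\cC$. In particular $h_2$ is locally Lipschitz there.

\emph{Step 2: orthogonality.} By \eqref{mod}, the maps $y\mapsto(y,x)$ are $1$-Lipschitz. So (R1) gives $\Gamma(h_1+sh_2)\ge|\nabla h_1|_{\rm can}^2=\Gamma(h_1)$ for all $s$. Hence $\Gamma(h_1,h_2)=0$. Therefore $\Delta_Z$ agrees with $\Delta_\times=\Delta_{\rm can}+\Delta_\cC$ on the span $\mathcal A$ of the products $h_1h_2$ with $h_1\in C_c^\infty(\B)$. These functions are bounded with bounded Laplacian, so they lie in $W^{1,2}(Z)$ by Caccioppoli's inequality. The two Dirichlet forms agree on $\mathcal A$.

\emph{Step 3: local isometry.} Embed $\B$ isometrically in a closed Riemannian manifold $N$. The space $\mathcal D=C^\infty(N)\otimes(1-\Delta_\cC)^{-1}C_0(\cC)$ is a core for $\Delta_\times$ on $N\times\cC$. Let $w\in L^2$ be supported over a compact subset of $\B$, and let $\zeta\in C_c^\infty(\B)$ equal one near this subset. If $w\in W^{1,2}(Z)$, then for $h\in\mathcal D$
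$$\Big|\int w\,\Delta_\times h\;\nu\Big|=\Big|\int\Gamma(w,\zeta h)\,\nu\Big|\le C\|h\|_{W^{1,2}(N\times\cC)},$$
so $w\in W^{1,2}(N\times\cC)$. Conversely, if $w\in W^{1,2}(N\times\cC)$, it is a limit of functions $\zeta h\in\mathcal A$. It then lies in $W^{1,2}(Z)$, with the same energy. So the two Dirichlet forms, and hence the two operators $\Gamma$, agree over $\B$.

Apply (R1) to the functions $(r-d(s,\cdot))_+$, for either distance and small $r$. This shows that the two distances agree locally. Comparing different sheets, $G$ acts on the length space $\cC$ by local isometries, hence by isometries.

\emph{Step 4: global isometry.} Let $d_S$ be the quotient of the product length metric. Step 3 gives $d\le d_S$. The exhaustion function $\xi=\log(-\beta_0)$ of $Y^\circ$ satisfies $\gr\xi\le\omega_Y-dd^c\xi$. The non-pluripolar mass of $(\omega_Y-dd^c\xi)\wedge\can^{m-1}$ is finite, so $\int|\nabla\xi|^2\can^m<\infty$. Hence the cutoffs $\zeta_j=\min(1,(j-\xi)_+)$ increase to one, and their energies tend to zero. Using them we see that $w=\min(d_S(s,\cdot),R)$ lies in $W^{1,2}(Z)$, with $\Gamma(w)\le1$. By (R1), $d_S\le d$.
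\end{proof}

All subsequential limits therefore coincide. To finish the proof of Theorem \ref{T3} it remains to identify the completion of the base.

\subsection{Bijectivity of $\Phi_\infty$}\label{sSurj}
Assume $m>0$. In Steps 1--3 we also assume $k=0$, so that $Z$ is the completion of $(Y^\circ,\can)$.

\emph{Step 1: $\Phi_\infty(Z)$ misses $\Sigma$.} We have $\int_Xe^{u_Y}\mu<\infty$. The submean inequality on discs transverse to $D$ then forces $u_Y\circ\Phi=-\infty$ on $D$. Thus $u_Y\to-\infty$ along $\Sigma=\Phi(D)$. But $u_Y$ is bounded on bounded subsets of $Z$.

\emph{Step 2: $\Phi_\infty:Z\to Y\setminus\Sigma$ is proper and onto.} Let $K\subset Y\setminus\Sigma$ be compact. By Lemma \ref{vert} there is $r>0$ such that the balls $B=B_{\omega_\e}(p,r)$ with $\Phi(p)\in K$ lie over a fixed compact subset of $Y\setminus\Sigma$. By the same lemma we may take $h=1+\nu_\e(B)^{-1/2}1_B$ in \eqref{aux}. By \eqref{AG}, on $B$ we have
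$$|\psi-\varphi_\e|\le C,\qquad\Delta(\psi-\varphi_\e)\ge-\tfrac12\log\nu_\e(B)-C .$$
Integrating against a cutoff function with bounded Laplacian \cite{CC} gives $\nu_\e(B)\ge c$. No mass escapes to infinity, so $\Phi^{-1}(K)$ stays within bounded distance of $p_\e$. The claim follows.

\emph{Step 3: $\Phi_\infty$ is injective.} Let $y\notin\Sigma$, and let $f:(Y,y)\to(\mathbb C^m,0)$ be a finite local projection with $f^{-1}(0)=\{y\}$. We claim that if $v$ is $\omega_Y$-psh and bounded near $y$, then
\begin{equation}\label{thin}
\nu\{|f|<r,\ |v-v(y)|>\delta\}=O(r^N)\qquad\text{for all }\delta,N>0 .
\end{equation}
Adding a smooth function, assume that $v$ is psh and $v(y)=0$. The sum $v_*$ of $v$ over the fibres of $f$ is bounded and psh. Put $\mathsf m(r)=\sup_{|w|\le r}v_*$. Upper semicontinuity gives $\lim_{r\to0}\mathsf m(r)\le0$. The submean inequality on the normalized preimage of a general line gives $\mathsf m(r)\ge0$. Since $\mathsf m$ is convex in $\log r$, we have $\mathsf m(4r)-\mathsf m(r)=o(1/|\log r|)$. Skoda's inequality on the ball of radius $4r$ now shows that $\{|w|<r,\ v_*<-\delta/2\}$ has Lebesgue measure $O(r^N)$. For small $r$, its preimage contains the set in \eqref{thin}, up to a null set. Finally $\nu\le C\Phi_*\mu$, and $\mu$ is smooth near $\Phi^{-1}(y)$. Its direct image under $f\circ\Phi$ has a density in $L^p$ for some $p>1$ (cf.\ \cite{ST}). This proves \eqref{thin}.

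Suppose that $z_1\ne z_2$ both map to $y$. Apply Corollary \ref{peak}(1) at a small scale $r_1$ and truncate from below. This gives uniformly bounded $\omega_\e$-psh functions $U_\e$ that are at least $c>0$ on the $r_1$-balls converging to $B(z_1,r_1)$, and vanish on those converging to $B(z_2,r_1)$. A subsequence of $\varphi_\e+U_\e$ converges in $L^1(X)$ to a $\chi$-psh function, which descends to a function $v$ on $Y$. Then $v-u_Y$ is bounded, and almost everywhere
$$v-u_Y\ge c\ \text{ on }B(z_1,r_1),\qquad v-u_Y=0\ \text{ on }B(z_2,r_1).$$
The balls $B(z_i,r)$ have measure at least $cr^{2n}$ and lie over $\{|f|<Cr\}$. By \eqref{thin} for $v$ and $u_Y$, the number $v(y)-u_Y(y)$ is both at least $c$ and zero. This is absurd.

So $\Phi_\infty:Z\to Y\setminus\Sigma$ is a homeomorphism when $k=0$. Together with the distance bound of Step 2, this proves Theorem \ref{T3}(4).

\emph{Step 4: the general case.} Apply the above to the pair $(W,D_W)$ of Lemma \ref{link}. The completion of $(Y_W^\circ,\can)$ is $Y_W\setminus\Sigma_W$, where $\Sigma_W$ is the image of $D_W$. The preimage of $\Sigma_W$ in $\tY$ is the set where $\mu_Y$ is not locally finite. It is thus $G$-invariant, and it equals $\widetilde\Sigma$ by Lemma \ref{link}.

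Let $H$ be the Galois group of $\tY\to Y_W$, and let $\widehat Y$ be the completion of $(\tY^\circ,\can)$. Then $\widehat Y/H=Y_W\setminus\Sigma_W$. Since $\tY$ is normal, a point of $\tY\setminus\widetilde\Sigma$ has arbitrarily small neighbourhoods $O$ with $O\cap\tY^\circ$ connected. If the image of $O$ in $Y_W$ has diameter $r$, then $O\cap\tY^\circ$ is covered by $|H|$ balls of radius $2r$. Being connected, it has diameter at most $4r|H|$. So the identity extends to a continuous map $\tY\setminus\widetilde\Sigma\to\widehat Y$ over $Y_W\setminus\Sigma_W$. This map is proper with dense image, hence onto. It is injective, because a path joining small neighbourhoods of two distinct points over the same $y\in Y_W\setminus\Sigma_W$ must leave the preimage of a fixed neighbourhood of $y$.

This proves Theorem \ref{T3}(1) for $\tY$, and for $Y$ after dividing by $G$. Parts (2) and (3) follow from Propositions \ref{sub}, \ref{sep} and \ref{prod}. If $D$ is smooth, then $k\le1$. By Lemma \ref{link}, $\cC$ is then a point, a half-line or a line, and each of these has only one complete length metric up to isometry. This gives Corollary \ref{C1}.\qed

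\end{document}
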